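# Sharp spacing thresholds for multiple change point detection based on binary segmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question of how close change points may lie before binary segmentation (BS) and wild binary segmentation (WBS) break down is settled. Every split is bounded by the last exit time of a random walk anchored at a true change point, an oracle quantity that does not depend on the interval selected from the data. Signals with at most six change points show that the resulting conditions are necessary, whatever the threshold. For sub-Gaussian errors, changes of fixed size and spacing $n^\beta$, BS is consistent if and only if $\beta>5/6$, it is consistent in Hausdorff distance if and only if $\beta>4/5$, and WBS is consistent if and only if $\beta>3/4$. The exact localisation rates are also derived. In particular, WBS in its original form misses the minimax rates by polynomial factors.

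## 1 Introduction

Binary segmentation (Scott and Knott, 1974; Vostrikova, 1981) is among the oldest and most widely used methods for detecting multiple change points. It splits the data where the CUSUM statistic is largest and repeats this on both sides, so it is also the one-dimensional regression tree. Wild binary segmentation (Fryzlewicz, 2014) maximises the statistic over many subintervals as well, with the aim of resolving change points that lie close together.

It is not known how close they may be. Let $n$ be the sample size, $\delta$ the minimum spacing, $\kappa$ the minimum size of change and $\sigma^2$ the error variance. Optimal procedures need only $\kappa^2\delta\gtrsim\sigma^2\log n$; see Verzelen et al. (2023).

For BS, consistency with a growing number of change points goes back to Venkatraman (1992). Theorem 3.1 of Fryzlewicz (2014) asserts it for fixed $\kappa$ and $\delta=n^\beta$ with $\beta>3/4$. The later analysis of Cho (2016), which covers panel data, requires $\beta>6/7$, and its localisation rate carries the factor $(n/\delta)^5$.

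For WBS, Theorem 3.2 of Fryzlewicz (2014) asserts consistency under the near-optimal condition above. Wang et al. (2020) point out errors in the proof and recover the result when the intervals are no longer than a constant multiple of $\delta$, which is unknown in practice. Wang and Samworth (2018) analyse a trimmed version without this restriction, at the price of a factor $(n/\delta)^4$ in the localisation rate. Baranowski et al. (2019) and Kovács et al. (2023) obtain near-optimal guarantees by selecting the narrowest significant interval in place of the most significant one. To the best of our knowledge, it has remained open whether the polynomial losses belong to the original algorithms or to the proofs.

In this paper, we answer this question. We build on the idea of Cho and Kirch (2021), who separate model selection from localisation by tying each moving sum estimator to an oracle. Their oracle is governed by a random walk with drift formed from the errors next to the true change point. We show that an oracle of this type bounds every split of BS and WBS, and that the bound is attained. For a bounded number of change points, and under a detectability condition stated in Corollary 3.4, the results are as follows.

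| | consistent iff | Hausdorff consistent iff | localisation error |
|---|---|---|---|
| BS | $\kappa\delta^3\gg\sigma n^{5/2}$ | $\kappa\delta^{5/2}\gg\sigma n^{2}$ | $\sigma^2\kappa^{-2}(n/\delta)^4$ |
| WBS | $\kappa\delta^2\gg\sigma n^{3/2}$ | $\kappa\delta^2\gg\sigma n^{3/2}$ | $\sigma^2\kappa^{-2}(n/\delta)^3$ |

The upper bounds improve on the proved rates above. The lower bounds cover bounded signals with Gaussian errors, so the two theorems of Fryzlewicz (2014) cannot hold in the generality stated.

Two earlier observations enter our arguments. Venkatraman (1992) showed that the noiseless CUSUM statistic peaks at a change point, and Lemma A.1 is a pathwise, quantitative form of this fact. Flat peaks are known to cause trouble for the unweighted CUSUM statistic; see Example 2.3.1 of Horváth and Rice (2024) and the discussion in Cai and Zhou (2026). Our counterexamples determine when the weighted statistic is flat enough to behave likewise.

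Section 2 describes the procedures and the oracle. Section 3 states the upper and lower bounds, Section 4 discusses two extensions and Section 5 concludes. The proofs are in Appendix A.

## 2 Binary segmentation and oracle exit times

We consider the model
$$X_t=f_t+\varepsilon_t,\qquad t=1,\dots,n, \tag{1}$$
where $\{\varepsilon_t,\,t\in\mathbb Z\}$ are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$, and their law does not depend on $n$. The signal is constant between the change points $0=\theta_0<\theta_1<\dots<\theta_q<\theta_{q+1}=n$. We write $\Theta=\{\theta_1,\dots,\theta_q\}$ and $d_j=|f_{\theta_j+1}-f_{\theta_j}|$.

For an integer $\delta=\delta_n$ and $\kappa=\kappa_n>0$, the class $\mathcal F(\delta,\kappa,\bar q)$ consists of the signals with $1\le q\le\bar q$, with $\theta_{j+1}-\theta_j\ge\delta$ for $0\le j\le q$, and with $d_j\ge\kappa$ for $1\le j\le q$.

A procedure returns a set $\widehat\Theta=\{\widehat\theta_1<\dots<\widehat\theta_{\widehat q}\}$. We call it *consistent* over the class if, for some sequence of thresholds,
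$$\inf_f\mathsf P\big(\widehat q=q,\ \max_j|\widehat\theta_j-\theta_j|\le\delta/2\big)\to1 .$$
We call it *Hausdorff consistent* if the same holds for the event $d_H(\widehat\Theta,\Theta)\le\delta/2$. Here $d_H$ is the Hausdorff distance, with $d_H(\emptyset,\Theta)=\infty$. The second notion tolerates repeated detection of one change point.

### 2.1 Motivation

The following heuristic explains the rates. With a single change, the CUSUM maximiser is pulled towards the change point by a drift of order $\kappa$ per observation. With several changes, a segment may lie exactly halfway between the means to its left and right. The only remaining drift then comes from the curvature of the CUSUM weights. On an interval of length $L$ with maximal statistic $C$, this drift is of order $C\delta/L^{3/2}$.

Suppose that a change of size $\kappa$ guarantees $C\gtrsim\kappa g$, and put $\lambda=L^{3/2}/(g\delta)$. The drift is then at least of order $\kappa/\lambda$, and the split is misplaced by about $\sigma^2\lambda^2/\kappa^2$. This is small against $\delta$ if $\kappa\sqrt\delta\gg\sigma\lambda$. The misplaced observations later generate a statistic of order $\sigma\lambda$. A threshold can ignore them and still detect all true changes if $\kappa g\gg\sigma\lambda$.

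### 2.2 Multiple change point estimation based on binary segmentation

For a sequence $Y$ and integers $s<b<e$, let $\bar Y_{s:e}=(e-s)^{-1}\sum_{t=s+1}^eY_t$ and
$$S_{s,e}(b;Y)=\sum_{t=s+1}^b(Y_t-\bar Y_{s:e}),\qquad \varphi_{s,e}(b)=\sqrt{\frac{(b-s)(e-b)}{e-s}} .$$
The CUSUM statistic is
$$\mathcal C_{s,e}(b;Y)=\frac{S_{s,e}(b;Y)}{\varphi_{s,e}(b)}=\varphi_{s,e}(b)\,(\bar Y_{s:b}-\bar Y_{b:e}).$$
Given a threshold $\zeta$, both procedures start from the segment $(s_0,e_0]=(0,n]$.

***Step 1:*** Form the candidate intervals. For BS, the only candidate is $(s_0,e_0]$. For WBS, the candidates are the members of a given collection $\mathcal I$ that lie in $(s_0,e_0]$, optionally together with $(s_0,e_0]$ itself.

***Step 2:*** Maximise $|\mathcal C_{s,e}(b;X)|$ over the candidates $(s,e]$ and over $s<b<e$, breaking ties arbitrarily.

***Step 3:*** If the maximum exceeds $\zeta$, add the maximiser $b$ to $\widehat\Theta$ and repeat on $(s_0,b]$ and $(b,e_0]$. Otherwise stop on this segment.

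The maximiser $\widehat b$ found on $(0,n]$ does not depend on $\zeta$, and we call it the *root split*. We treat $\mathcal I$ as fixed, conditioning on it if it is random.

**Assumption 2.1** (WBS). There are a constant $c_0\in(0,1/2]$ and $L=L_n\in[\delta,n]$ such that:

(a) every candidate interval has length at most $L$;

(b) for every integer $\theta\in[\delta,n-\delta]$, some $(s,e]\in\mathcal I$ has both $\theta-s$ and $e-\theta$ in $[c_0\delta,\delta/2]$;

(c) some $(s,e]\in\mathcal I$ has both $\lfloor n/2\rfloor-s$ and $e-\lfloor n/2\rfloor$ at least $c_0L$.

If $\delta\to\infty$, this holds with $L=n$ for the collection of all intervals and for the seeded intervals of Kovács et al. (2023). It also holds, with probability tending to one, for $M\gg(n/\delta)^2\log n$ intervals drawn uniformly at random. The upper bounds use only (a) and (b), and the lower bounds use only (a) and (c).

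We set $L=n$ for BS, and define
$$g=\begin{cases}\delta/\sqrt n&\text{for BS},\\ \sqrt\delta&\text{for WBS},\end{cases}\qquad
\lambda=\frac{L^{3/2}}{g\delta}=\begin{cases}(n/\delta)^2&\text{for BS},\\ (L/\delta)^{3/2}&\text{for WBS}.\end{cases}\tag{2}$$
In both cases $g\le\sqrt\delta$.

### 2.3 Oracle exit times

For a slope $a>0$, define
$$R_j(a)=\sup\big\{k\ge1:\ |\bar\varepsilon_{\theta_j:\theta_j+k}|\ge a\ \text{ or }\ |\bar\varepsilon_{\theta_j-k:\theta_j}|\ge a\big\},\tag{3}$$
with $\sup\emptyset=0$. This is the last time that a random walk started at $\theta_j$ lies outside the cone of slope $a$. It is non-increasing in $a$, and its law depends on neither $j$ nor $f$. Let
$$\|Y\|_*=\max_{0\le u<v\le n}\sqrt{v-u}\,|\bar Y_{u:v}| .$$

**Assumption 2.2.** The sequences $\omega=\omega_n\ge\sigma$ and $\gamma=\gamma_n\ge 1$ satisfy
$$\mathsf P(\|\varepsilon\|_*>\omega)\to0,\qquad \bar q\,\sup_{a>0}\mathsf P\big(R_1(a)>\sigma^2\gamma^2/a^2\big)\to0 .$$

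*Remark 2.1.* (a) The inequality of Hájek and Rényi (1955) gives $\mathsf P(R_1(a)>x)\le4\sigma^2/(a^2x)$. Hence any $\gamma$ with $\gamma^2/\bar q\to\infty$ is admissible.

(b) Suppose the errors are sub-Gaussian, that is, $\mathsf E e^{u\varepsilon_1}\le e^{u^2\tau^2/2}$ for all $u$. A union bound permits $\omega=3\tau\sqrt{\log n}$. Doob's inequality for the reverse martingale of sample means gives $\mathsf P(R_1(a)>x)\le4e^{-a^2x/(2\tau^2)}$. Hence any $\gamma$ with $\gamma^2-2\tau^2\sigma^{-2}\log\bar q\to\infty$ is admissible.

## 3 Theoretical properties of binary segmentation procedures

Throughout this section, model (1) and Assumption 2.2 are in force, as is Assumption 2.1 for WBS.

### 3.1 Upper bounds

Let $c_1=1/4$ for BS and $c_1=\sqrt{c_0/2}$ for WBS, and put $\rho=8\sigma\gamma\lambda/c_1$.

**Theorem 3.1.** Suppose that
$$4\omega+8\rho\le\zeta\le c_1\kappa g/2 .\tag{4}$$
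Then $\rho^2/\kappa^2<\delta/2$ and, for BS and for WBS, uniformly over $\mathcal F(\delta,\kappa,\bar q)$,
$$\mathsf P\Big(\widehat q=q,\ \max_{1\le j\le q}d_j^2\,|\widehat\theta_j-\theta_j|\le\rho^2\Big)\to1 .$$

No upper bound on the signal is needed. For bounded $\bar q$, the sequence $\gamma$ may diverge arbitrarily slowly, so the localisation rate has no logarithmic factor. If repeated detections are tolerated, BS works under a weaker condition.

**Theorem 3.2.** Suppose that $\kappa g>64\,\omega$, and run BS with $\zeta=\kappa g/16$. Then, uniformly over $\mathcal F(\delta,\kappa,\bar q)$,
$$\mathsf P\Big(d_H(\widehat\Theta,\Theta)\le\max\big\{2^{12}\sigma^2\gamma^2\lambda^2/\kappa^2,\ \delta^2/(2n)\big\}\Big)\to1 .$$

### 3.2 Lower bounds

**Theorem 3.3.** Suppose that $\delta\to\infty$, $\delta/L\to0$ and $\kappa g/\omega\to\infty$. Each of the following holds for a suitable sequence of signals in $\mathcal F(\delta,\kappa,6)$ with $\max_t|f_t|\le2\kappa$.

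(a) For BS and WBS, if $\kappa\sqrt\delta/(\sigma\lambda)=O(1)$, then
$$\liminf_n\mathsf P\big(\operatorname{dist}(\widehat b,\Theta)>\delta/2\big)>0 .$$
The probability tends to one if $\kappa\sqrt\delta/(\sigma\lambda)\to0$.

(b) For BS, if $\delta/\sqrt n\to\infty$ and $\kappa g/(\sigma\lambda)=O(1)$, then
$$\liminf_n\mathsf P\big(\widehat q\ne q\text{ for every threshold }\zeta\big)>0 .$$
The probability tends to one if $\kappa g/(\sigma\lambda)\to0$.

(c) For BS and WBS, if $\kappa\sqrt\delta/(\sigma\lambda)\to\infty$ and $\sigma\lambda/\kappa\to\infty$, then for every $K>0$,
$$\liminf_n\mathsf P\big(\operatorname{dist}(\widehat b,\Theta)>K\sigma^2\lambda^2/\kappa^2\big)>0 .$$

Either $\widehat\Theta$ is empty or it contains $\widehat b$. Parts (a) and (c) therefore apply to every stopping rule, and to every pruning rule that retains the root split of a non-trivial tree. Part (b) applies to every data-driven choice of the threshold. Part (c) shows that the localisation rate in Theorem 3.1 is exact.

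### 3.3 Consistency of the procedures

**Corollary 3.4.** Let $\bar q\ge6$ be fixed, and suppose that $\delta\to\infty$, $\delta/L\to0$ and $\kappa g/\omega\to\infty$. Over $\mathcal F(\delta,\kappa,\bar q)$:

(a) BS and WBS are Hausdorff consistent if and only if $\kappa\sqrt\delta/(\sigma\lambda)\to\infty$.

(b) WBS is consistent if and only if $\kappa g/(\sigma\lambda)\to\infty$. The same holds for BS, provided that $\delta/\sqrt n\to\infty$.

For sufficiency, let $\gamma\to\infty$ slowly in Theorems 3.1 and 3.2. For necessity, apply Theorem 3.3 along a subsequence on which the relevant ratio is bounded. For WBS the two ratios coincide.

**Corollary 3.5.** Let the errors be sub-Gaussian, $\kappa$ fixed, $L=n$ and $\delta=\lfloor n^\beta\rfloor$ with $\beta\in(0,1)$. Place no restriction on the number of change points. Then:

(a) BS is consistent if and only if $\beta>5/6$.

(b) BS is Hausdorff consistent if and only if $\beta>4/5$.

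(c) WBS is consistent, and Hausdorff consistent, if and only if $\beta>3/4$.

This follows from the three theorems with $\omega\asymp\gamma\asymp\sqrt{\log n}$. For BS with $\beta\le1/2$, we use the signals supplied by Theorem 3.3 (a) for $\beta=3/5$, which belong to the class.

## 4 Extensions

### 4.1 Intervals of bounded length

The results for general $L$ show how far the length restriction of Wang et al. (2020) can be relaxed. Consider sub-Gaussian errors, fixed $\bar q\ge 6$ and $\delta\to\infty$.

If $L/\delta=O((\log n)^{1/3})$, then $\lambda=O(\sqrt{\log n})$. By Theorem 3.1, WBS is then consistent whenever $\kappa^2\delta/\log n\to\infty$. If instead $L/\delta\gg(\log n)^{1/3}$, the choice $\kappa^2\delta=\sigma^2\lambda^2$ satisfies $\kappa^2\delta/\log n\to\infty$, and WBS is inconsistent by Theorem 3.3 (a).

### 4.2 Confidence intervals

Above the thresholds, either procedure can initialise the bootstrap of Cho and Kirch (2021). Work in the setting of their Theorem 3.1 with $q$ fixed, and suppose that (4) holds with $\kappa g/\rho\to\infty$. Put $G=\lfloor\delta/5\rfloor$, and let $\check\theta_j$ maximise $|\bar X_{k-G:k}-\bar X_{k:k+G}|$ over $|k-\widehat\theta_j|\le G/2$.

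Their oracle estimator maximises the same statistic over $(\theta_j-G,\theta_j+G]$, and lies within $O_P(d_j^{-2})=o_P(G)$ of $\theta_j$. Our Theorem 3.1 gives $\widehat\theta_j-\theta_j=o_P(G)$. With probability tending to one, the smaller window thus lies inside the larger one and contains its maximiser. So $\check\theta_j$ equals the oracle estimator, which is their Assumption 2.1.

## 5 Conclusions

We have determined when BS and WBS are consistent and how accurately they locate the changes. Both are limited by the weak drift on a nearly flat peak of the CUSUM statistic. Random intervals improve the critical exponent from $5/6$ to $3/4$, but a polynomial loss remains because the most significant interval may be a long one.

Under the assumptions of Corollary 3.4, the conditions are necessary and sufficient. When the number of change points diverges and the errors are sub-Gaussian, the critical exponents are still exact, but our upper and lower bounds on $\kappa$ differ by a factor of order $\sqrt{\log\bar q}$. We have not determined whether this factor is needed. The results are asymptotic, and the constants are not optimised.

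## A Proofs

We drop the subscripts $s,e$ when the interval is clear, and set $S(s)=S(e)=0$. Regarding $\varphi$ as a function of a real variable, direct calculation gives
$$\varphi^2\le\min\Big\{b-s,\ e-b,\ \frac{e-s}{4}\Big\},\qquad 2\varphi\varphi'=\frac{e+s-2b}{e-s},\qquad\varphi''=-\frac1{4\varphi^3}.\tag{5}$$
The statistic $\mathcal C(b;Y)$ is the inner product of $Y$ with a unit vector. It is also a combination of two normalised sums with coefficients whose squares add to one. Therefore
$$|\mathcal C(b;Y)|\le\|Y\|_2,\qquad|\mathcal C(b;Y)|\le\sqrt2\,\|Y\|_* .\tag{6}$$

### A.1 Auxiliary lemmas

**Lemma A.1.** Let $b$ maximise $|\mathcal C_{s,e}(\cdot\,;Y)|$, with maximum $C$. Take integers $s\le b_-<b<b_+\le e$, and put $x=b-b_-$ and $y=b_+-b$. Then:

(a) $|\bar Y_{b_-:b}-\bar Y_{b:b_+}|\ge C(x+y)/(e-s)^{3/2}$.

(b) The left side of (a) is at least $C/(2\sqrt x)$ if $b_-=s$, and at least $C/(2\sqrt y)$ if $b_+=e$.

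*Proof.* Replacing $Y$ by $-Y$ if necessary, we have $S\le C\varphi$ at all integers in $[s,e]$, with equality at $b$. For a function $h$, let
$$\nabla h=\frac{h(b)-h(b_-)}x-\frac{h(b_+)-h(b)}y .$$
Since $b$ maximises $S-C\varphi$, we have $\nabla(S-C\varphi)\ge0$. That is,
$$\bar Y_{b_-:b}-\bar Y_{b:b_+}=\nabla S\ge C\,\nabla\varphi .$$
By (5), $\varphi''\le-2(e-s)^{-3/2}$, so $u\mapsto\varphi(u)+u^2(e-s)^{-3/2}$ is concave. As $\nabla(u^2)=-(x+y)$, this proves (a).

If $b_-=s$, concavity and (5) give
$$\nabla\varphi\ge\frac{\varphi(b)}x-\varphi'(b)=\frac1{2\varphi(b)}\ge\frac1{2\sqrt x}.$$
The case $b_+=e$ is symmetric. ∎

The next lemma is the oracle bound. It is deterministic, so it applies to intervals selected from the data. For $0\le i<k\le q+1$, let $f^{ik}$ agree with $f$ on $(\theta_i,\theta_k]$ and be continued as a constant on either side. Its change points are the $\theta_j$ with $i<j<k$.

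**Lemma A.2.** Let $(s,e]\subset(\theta_i-\delta,\theta_k+\delta]$ have length at most $L$, and let
$$\omega'\ge\|\varepsilon\|_*+\|(f-f^{ik})\mathbb I_{(s,e]}\|_2 .$$
If $b$ maximises $|\mathcal C_{s,e}(\cdot\,;X)|$ with maximum $C>4\omega'$, then for some $j$ with $i<j<k$,
$$|b-\theta_j|\le R_j\big(C\delta/(4L^{3/2})\big).$$

*Proof.* Put $\varepsilon'=X-f^{ik}$. By the Cauchy–Schwarz inequality, $|\bar\varepsilon'_{u:v}|\le\omega'/\sqrt{v-u}$ for $s\le u<v\le e$. Also $\varepsilon'=\varepsilon$ on $(\theta_i,\theta_k]$.

If $f^{ik}$ were constant on $(s,e]$, then (6) would give $C\le\sqrt2\omega'$. So $f^{ik}$ has a change point in $(s,e)$. If $b$ is such a change point, there is nothing to prove.

Otherwise, let $b_-<b<b_+$ be the neighbours of $b$ among $s$, $e$ and the change points of $f^{ik}$ in $(s,e)$. Since $f^{ik}$ is constant on $(b_-,b_+]$, Lemma A.1 bounds $|\bar\varepsilon'_{b_-:b}-\bar\varepsilon'_{b:b_+}|$ from below.

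*Case 1: $b_-=\theta_j$ and $b_+=\theta_{j+1}$ are both change points of $f^{ik}$.* Here $x+y\ge\delta$. By Lemma A.1 (a), one of $|\bar\varepsilon_{\theta_j:b}|$ and $|\bar\varepsilon_{b:\theta_{j+1}}|$ is at least $C\delta/(2L^{3/2})$. The claim follows from (3).

*Case 2: $b_-=s$ and $b_+=\theta_j$.* We have $|\bar\varepsilon'_{s:b}|<C/(4\sqrt x)$, so Lemma A.1 (b) gives
$$\frac{C}{4\sqrt x}<|\bar\varepsilon'_{b:\theta_j}|\le\frac{\omega'}{\sqrt y}<\frac C{4\sqrt y}.$$
Hence $y<x$. If $b<\theta_i$, we would have $x<\delta<y$. So $b\ge\theta_i$, and $\varepsilon'=\varepsilon$ on $(b,\theta_j]$. As $x\le L$ and $\delta\le L$, we obtain $|\bar\varepsilon_{b:\theta_j}|\ge C\delta/(4L^{3/2})$, and (3) again gives the claim.

The remaining case, $b_-=\theta_j$ and $b_+=e$, is symmetric. ∎

**Lemma A.3.** Let $s\le\theta-h<\theta+h\le e$, and let $Y$ be constant on $(\theta-h,\theta]$ and on $(\theta,\theta+h]$, with a jump of size $d$ at $\theta$. Put $m=\min\{\theta-s,e-\theta\}$. Then
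$$dh\le\min\big\{2\sqrt{e-s},\ 4\sqrt{m+h}\big\}\,\max_b|\mathcal C_{s,e}(b;Y)| .$$

*Proof.* We have $dh=|S(\theta+h)-2S(\theta)+S(\theta-h)|$. Now use $|S|\le\varphi\max_b|\mathcal C(b;Y)|$ and the first bound in (5). ∎

### A.2 Proof of Theorem 3.1

Let $a_j=c_1d_j/(8\lambda)$, so that $\sigma^2\gamma^2/a_j^2=\rho^2/d_j^2$. We work on the event
$$\|\varepsilon\|_*\le\omega,\qquad R_j(a_j)\le\rho^2/d_j^2\quad\text{for all }j .$$
By Assumption 2.2, its probability tends to one uniformly in $f$. From (4) and $g\le\sqrt\delta$ we get $\rho\le\kappa\sqrt\delta/32$, so $\rho^2/\kappa^2<\delta/2$. Put $\omega'=\omega+\sqrt2\rho\le\zeta/4$.

Call an integer $u$ *accurate for $j$* if $d_j^2|u-\theta_j|\le\rho^2$. For $j\in\{0,q+1\}$, we require $u=\theta_j$. Call $(s_0,e_0]$ *of type $(i,k)$*, where $i<k$, if $s_0$ is accurate for $i$ and $e_0$ is accurate for $k$. The initial segment is of type $(0,q+1)$. On a segment of type $(i,k)$,
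$$\|(f-f^{ik})\mathbb I_{(s_0,e_0]}\|_2^2\le2\rho^2 .$$
By (6), every candidate statistic therefore differs from that of $f^{ik}$ by at most $\sqrt2\omega'$.

If $k=i+1$, then $f^{ik}$ is constant. All statistics are at most $\sqrt2\omega'<\zeta$, and the procedure stops.

Suppose that $k>i+1$, and take any $j$ with $i<j<k$. Then $\theta_j$ is more than $\delta/2$ away from $s_0$ and $e_0$. We claim that some candidate statistic of $f^{ik}$ is at least $c_1d_jg$ in modulus.

- For BS, Lemma A.3 with $h=\lceil\delta/2\rceil$ gives the lower bound $d_j\delta/(4\sqrt n)$.
- For WBS, the interval in Assumption 2.1 (b) is a candidate and contains only the change point $\theta_j$. Its statistic at $\theta_j$ has modulus $d_j\varphi(\theta_j)\ge d_j\sqrt{c_0\delta/2}$.

Since $\sqrt2\omega'<c_1\kappa g/2$, the maximum $C$ in Step 2 satisfies
$$C>c_1d_jg/2\ge\zeta\ge4\omega'\qquad\text{for every }i<j<k .$$
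A split $b$ is thus made, and $C\delta/(4L^{3/2})\ge a_j$ for all these $j$. By Lemma A.2, there is one such $j$ with $|b-\theta_j|\le R_j(a_j)\le\rho^2/d_j^2$.

The two new segments are of types $(i,j)$ and $(j,k)$. By induction on $k-i$, the procedure returns exactly one accurate estimator for each change point, and no others. ∎

### A.3 Proof of Theorem 3.2

Let $a=\zeta\delta/(4n^{3/2})=\kappa/(64\lambda)$. We work on the event that $\|\varepsilon\|_*\le\omega$ and $R_j(a)\le\sigma^2\gamma^2/a^2$ for all $j$.

Every split has $C>\zeta>4\omega$. Lemma A.2 with $i=0$ and $k=q+1$ places it within $2^{12}\sigma^2\gamma^2\lambda^2/\kappa^2$ of a change point.

Conversely, let $m\ge1$ be the distance from some $\theta_j$ to $\widehat\Theta\cup\{0,n\}$. On the terminal segment containing $\theta_j$, we have $\max_b|\mathcal C(b;f)|\le\zeta+\sqrt2\omega\le\kappa g/8$.

If $m\ge\delta$, Lemma A.3 with $h=\delta$ shows that this maximum is at least $\kappa g/2$, a contradiction. So $m<\delta$, and the nearest point belongs to $\widehat\Theta$. Lemma A.3 with $h=m$ now gives $\kappa m\le4\sqrt{2m}\,\kappa g/8$. Hence $m\le g^2/2=\delta^2/(2n)$. ∎

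### A.4 Proof of Theorem 3.3

All three parts follow from the next proposition. We write $g_\ell$ and $\lambda_\ell$ for the quantities in (2) with $\ell$ in place of $\delta$.

**Proposition A.4.** Let $\ell\to\infty$ be integers with $\ell/L\to0$ and $\kappa g_\ell/\omega\to\infty$. For large $n$, there is a signal in $\mathcal F(\ell,\kappa,6)$ with $\max_t|f_t|\le2\kappa$ and the following properties. Let $m\to\infty$ be integers, and let $0<2x\le m\le\ell/3$.

(a) If $\kappa\sqrt m/(\sigma\lambda_\ell)=O(1)$, then $\liminf_n\mathsf P(\operatorname{dist}(\widehat b,\Theta)>x)>0$.

(b) If $\kappa\sqrt m/(\sigma\lambda_\ell)\to0$ and $x/m\to0$, this probability tends to one.

(c) For BS, the signal has $q=4$ and $\theta_4-\theta_1=3\ell$. On $\{\|\varepsilon\|_*\le\omega\}$ and for large $n$, we have $\widehat b\in(\theta_1,\theta_4)$, and the maximum at the root is $(2+o(1))\kappa g_\ell$.

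*Proof.* Implied constants depend only on $c_0$. We work on $\{\|\varepsilon\|_*\le\omega\}$ with $n$ large.

*Step 1: The signals.* Let $z=\lfloor n/2\rfloor$, $p_-=z-\lfloor\ell/2\rfloor$ and $p_+=p_-+\ell$. Let $u(b)$ be the distance from $b$ to the plateau $[p_-,p_+]$. We define
$$f_t=F(t)-F(t-1),\qquad F(b)=-H(u(b)),$$
with $H$ chosen as follows.

For BS, take $H(u)=\kappa\min\{u,\ell\}$. The signal takes the successive values $0,\kappa,0,-\kappa,0$.

For WBS, put
$$A=\frac{24}{\sqrt{2c_0}},\qquad D=A\kappa\sqrt{\ell/L},\qquad\eta=\min\Big\{\frac{\kappa\sqrt\ell}\sigma,\frac L\ell\Big\}^{1/2},\qquad\Gamma=D\ell+\eta\sigma\sqrt\ell .$$
Take $H(u)=Du+H_0(u)$. Here $H_0$ interpolates linearly between $H_0(0)=0$, $H_0(\ell)=\kappa\ell+\Gamma$ and $H_0(2\ell)=\Gamma$, and is constant afterwards. The signal takes the successive values
$$D,\quad D-\kappa,\quad D+\kappa+\Gamma/\ell,\quad0,\quad-(D+\kappa+\Gamma/\ell),\quad-(D-\kappa),\quad-D .$$
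Note that $\eta\to\infty$, $\eta\ell/L\to0$, $D=o(\kappa)$ and $\Gamma/\ell=o(\kappa)$.

In both cases the inner segments have length $\ell$, all jumps are at least $\kappa$, and $|f_t|\le2\kappa$. Moreover,
$$F\le0,\qquad F=0\ \text{ on }[p_-,p_+],\qquad F(b)\le-\Gamma_0\ \text{ if }u(b)\ge\ell/2,\tag{7}$$
where $\Gamma_0=\kappa\ell/2$ for BS and $\Gamma_0=\Gamma/2$ for WBS. All points within $x\le\ell/6$ of $\Theta$ lie in $Z=[z-3\ell,z+3\ell]$.

Let $(s,e]$ be the interval selected at the root, and let $C$ be the maximum. Put
$$W(b)=\sum_{t=1}^b\varepsilon_t,\qquad\psi(b)=-\bar X_{s:e}\,b-C\varphi_{s,e}(b).$$
In Steps 2 and 3 we show that, on $\{\widehat b\in Z\}$, we have $Z\subset(s,e)$, $\mathcal C_{s,e}(\widehat b;X)=+C$ and
$$\sup_Z|\psi'|\le a^*,\qquad a^*=K_0\kappa/\lambda_\ell+o_P(\sigma/\sqrt\ell),\tag{8}$$
for a constant $K_0$. The positive sign means that $\widehat b$ maximises $S-C\varphi$. Up to an additive constant, this function is $F+W+\psi$. Hence
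$$\widehat b\ \text{ maximises }\ F+W+\psi\ \text{ over the integers in }Z.\tag{9}$$

*Step 2: Proof of (8) for BS.* Here $(s,e]=(0,n]$. The function $S(b;f)=\kappa\ell+F(b)$ takes values in $[0,\kappa\ell]$, vanishes outside $(\theta_1,\theta_4)$ and equals $\kappa\ell$ at $z$. On $Z$ we have $\varphi=(1+o(1))\sqrt n/2$.

By (6), the errors contribute at most $\sqrt2\omega=o(\kappa g_\ell)$ to any statistic. So $C=(2+o(1))\kappa g_\ell$, and it is attained with positive sign in $(\theta_1,\theta_4)$. This proves (c).

Further, $\bar X_{0:n}=\bar\varepsilon_{0:n}=O_P(\sigma/\sqrt n)$. By (5), $|\varphi'|\lesssim\ell/n^{3/2}$ on $Z$. Thus $C|\varphi'|\lesssim\kappa\ell^2/n^2=\kappa/\lambda_\ell$, and (8) follows.

*Step 3: Proof of (8) for WBS.* Let $f^\circ_t=D$ for $t\le z$ and $f^\circ_t=-D$ for $t>z$. The difference $f-f^\circ$ is bounded by $2\kappa$ and supported on $5\ell$ points. By (6), every CUSUM statistic of $X-f^\circ$ is at most $6\kappa\sqrt\ell$ in modulus. Every CUSUM statistic of $f^\circ$ lies in $[0,2D\varphi]$.

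On the interval of Assumption 2.1 (c), the statistic of $f^\circ$ at $z$ is at least $D\sqrt{2c_0L}=24\kappa\sqrt\ell$. Hence $C\ge18\kappa\sqrt\ell$, the maximum is attained with positive sign, and $2D\varphi(\widehat b)\ge12\kappa\sqrt\ell$. By (5),
$$\min\{\widehat b-s,\ e-\widehat b\}\ge c_0L/8,\qquad C\le D\sqrt L+6\kappa\sqrt\ell\lesssim D\sqrt L .$$
If $\widehat b\in Z$, then $s$ and $e$ are at distance at least $c_0L/9$ from $Z$. On $Z$ we therefore have
$$\varphi\asymp L^{1/2},\qquad|\varphi'|\lesssim L^{-1/2},\qquad|\varphi''|\lesssim L^{-3/2}.$$

Let $\mu_1=\bar X_{s:z}$, $\mu_2=\bar X_{z:e}$ and $C_z=\mathcal C_{s,e}(z;X)\le C$. By (5), $\bar X_{s:e}+C_z\varphi'(z)=(\mu_1+\mu_2)/2$. Hence
$$-\psi'(b)=\frac{\mu_1+\mu_2}2+(C-C_z)\varphi'(z)+C\{\varphi'(b)-\varphi'(z)\}.\tag{10}$$
We bound the three terms in turn.

For the first term, let $\xi$ be the maximum of $|\bar\varepsilon_{z-k:z}|$ and $|\bar\varepsilon_{z:z+k}|$ over $k\ge c_0L/9$. By the Hájek–Rényi inequality, $\xi=O_P(\sigma/\sqrt L)$. Since $\sum_{t=s+1}^zf_t=D(p_--s)+\Gamma$ and $D\ell\le\Gamma$, and similarly on the right,
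$$|\mu_1-D|+|\mu_2+D|\lesssim\Gamma/L+\xi .$$
Thus the first term in (10) is $O(\Gamma/L+\xi)$. Also $|\bar X_{s:e}|\lesssim D+\Gamma/L+\xi$.

For the second term, let $\xi'=\max_{b\in Z}|W(b)-W(z)|$, which is $O_P(\sigma\sqrt\ell)$ by Kolmogorov's inequality. Using $S(\widehat b)=C\varphi(\widehat b)$ and $F(\widehat b)\le0=F(z)$,
$$\begin{aligned}0\le(C-C_z)\varphi(z)&=C\{\varphi(z)-\varphi(\widehat b)\}+S(\widehat b)-S(z)\\&\lesssim D\ell+\xi'+\ell\,|\bar X_{s:e}|\ \lesssim\ \Gamma+\xi'+\ell\xi .\end{aligned}$$
So the second term is $O((\Gamma+\xi')/L+\xi)$.

The third term is $O(D\ell/L)=O(\Gamma/L)$ on $Z$. Finally,
$$\frac\Gamma L=\frac{A\kappa}{\lambda_\ell}+\frac{\eta\ell}L\cdot\frac\sigma{\sqrt\ell},\qquad\xi+\frac{\xi'}L=o_P\Big(\frac\sigma{\sqrt\ell}\Big),$$
which proves (8).

*Step 4: The outer change points.* Suppose that $\widehat b$ is within $x$ of a change point other than $p_\pm$. Then $\widehat b\in Z$ and $u(\widehat b)\ge\ell/2$. Comparing $\widehat b$ with $z$ in (9), and using (7) and (8), we get
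$$\Gamma_0\le\max_{b\in Z}|W(b)-W(z)|+3\ell a^*=O_P(\sigma\sqrt\ell)+O(\kappa\ell/\lambda_\ell).$$
Both terms on the right are of smaller order than $\Gamma_0$.

- For BS, this holds because $\kappa\ell\gg\sigma\sqrt n$ and $\lambda_\ell\to\infty$.
- For WBS, it holds because $\Gamma\ge\eta\sigma\sqrt\ell$ and $\kappa\ell/\lambda_\ell\le\Gamma\ell/(AL)$.

The event therefore has probability tending to zero.

*Step 5: The ends of the plateau.* Define
$$T_\pm=\frac1{\sigma\sqrt m}\Big\{\max_{0\le k\le m}W(p_\pm\mp k)-\max_{|k|\le x}W(p_\pm+k)\Big\}.$$
Suppose that $|\widehat b-p_\pm|\le x$. The points $p_\pm\mp k$ with $0\le k\le m$ lie on the plateau and within $2m$ of $\widehat b$. Comparing them with $\widehat b$ in (9), and using (7) and (8), we get
$$T_\pm\le\frac{2a^*\sqrt m}\sigma=\frac{2K_0\kappa\sqrt m}{\sigma\lambda_\ell}+o_P(1).\tag{11}$$
The variables $T_-$ and $T_+$ are independent, since $m\le\ell/3$ makes them functions of disjoint sets of errors.

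Let $\mathbb B$ be a two-sided standard Brownian motion. Replacing $x$ by $m/2$ can only decrease $T_\pm$. By Donsker's theorem, the resulting variables converge in law to $\sup_{[0,1]}\mathbb B-\sup_{[-1/2,1/2]}\mathbb B$, which exceeds any given constant with positive probability. In case (a), the right side of (11) is at most a constant with probability tending to one. So (11) fails at both ends with probability bounded away from zero.

In case (b), $T_\pm$ converges in law to $\sup_{[0,1]}\mathbb B$, which is positive almost surely, while the right side of (11) is $o_P(1)$. So (11) fails at both ends with probability tending to one. Together with Step 4, this completes the proof. ∎

*Proof of Theorem 3.3.* (a) Apply Proposition A.4 with $\ell=3N\delta$, $m=N\delta$ and $x=\delta/2$, for an integer $N\ge1$. Then $g_\ell\ge g$ and
$$\frac{\kappa\sqrt m}{\sigma\lambda_\ell}\le9N^{5/2}\,\frac{\kappa\sqrt\delta}{\sigma\lambda}.$$
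Take $N=1$ for the first assertion. For the second, let $N\to\infty$ so slowly that the right side and $\ell/L$ tend to zero.

(b) Take $\ell=\delta$, $x=2592\,g^2$ and $m=\lceil2Nx\rceil$. By assumption, $x\to\infty$ and $x=o(\delta)$. Also $\kappa\sqrt m/(\sigma\lambda)\lesssim\sqrt N\,\kappa g/(\sigma\lambda)$. As before, take $N=1$ for the first assertion and let $N\to\infty$ slowly for the second.

By Proposition A.4, it suffices to show that $\widehat q\ne4$ for every $\zeta$ on the event
$$\|\varepsilon\|_*\le\omega,\qquad\operatorname{dist}(\widehat b,\Theta)>x .$$
If $\zeta$ is at least the maximum at the root, then $\widehat q=0$.

Otherwise $\widehat b\in\widehat\Theta$, and $\zeta\le(2+o(1))\kappa g$ by Proposition A.4 (c). On every terminal segment we then have $\max_b|\mathcal C(b;f)|\le\zeta+\sqrt2\omega\le3\kappa g$. Let $m_j=\operatorname{dist}(\theta_j,\widehat\Theta\cup\{0,n\})$. Since $\widehat b\in(\theta_1,\theta_4)$, we have $m_j\le3\delta$, and the distance is attained in $\widehat\Theta$.

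If $m_j\ge1$, apply Lemma A.3 on the terminal segment containing $\theta_j$, with $h=\min\{m_j,\delta\}\ge m_j/3$. This gives
$$\kappa m_j/3\le12\,\kappa g\sqrt{2m_j},\qquad\text{that is,}\qquad m_j\le2592\,g^2=x .$$
So each of the four change points has an estimator within distance $x$. These estimators are distinct because $2x<\delta$, and none of them is $\widehat b$. Hence $\widehat q\ge5$.

(c) Apply Proposition A.4 (a) with $\ell=\delta$, $x=K\sigma^2\lambda^2/\kappa^2$ and $m=\lceil2x\rceil$. The assumptions give $m\to\infty$, $m=o(\delta)$ and $\kappa\sqrt m/(\sigma\lambda)=O(1)$. ∎
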